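\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\rH}{\mathrm H}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bt}{\mathbf t}
\newcommand{\sr}{\mathsf r}
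\newcommand{\sfs}{\mathsf s}
\newcommand{\Eu}{\mathsf{Eu}}
\newcommand{\Deg}{\mathsf{Deg}}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[On the spectral irrationality criterion]{On the spectral irrationality criterion for Fano fourfolds: a proof by localization and a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev, Cavenaghi, Galindo, Georgiev, Katzarkov and Martins showed that certain Hodge-general Fano fourfolds with $h^{3,1}=1$ are irrational when quantum multiplication by $c_1$ has no triple eigenvalue on the monodromy-fixed cohomology. We prove this criterion, under weaker hypotheses, without the decomposition theorem for the quantum cohomology of blow-ups and without the theory of Hodge atoms. They are replaced by one linear relation among the fixed components of a $\C^*$-action, obtained by taking a trace in the equation of the shift operator.
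\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Prelude}

Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY} proved that a very general cubic fourfold is irrational by cutting its cohomology into pieces with the quantum product, and finding a piece that no blow-up center can supply. Gu\'er\'e \cite{Gue} recast and refined their argument. It has since been applied to other fourfolds \cite{BMP,BFGMP}, and \cite{CKK} gives a systematic account. Alexeev--Cavenaghi--Galindo--Georgiev--Katzarkov--Martins \cite{ACGGKM} turned it into a test on a single matrix of the small quantum product.

In these works, the main difficulty is to control the pieces under a blow-up. This is done by Iritani's decomposition of the quantum $D$-module \cite{Iri23,Iri26}, whose proof uses Fourier transforms, stationary phase and the quantum Riemann--Roch theorem. The decompositions attached to successive blow-ups live over different completions, and are matched by non-Archimedean analytic continuation or by evaluation maps. The purpose of this paper is to prove the criterion of \cite{ACGGKM} with none of these tools.

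\subsection*{Obstructions to rationality}

Write $\rH_\Hdg(X)$ for the complex span of the rational Hodge classes on $X$.

\begin{Mtheorem}[=Theorem \ref{thm:spectral}]\label{main:1}
Let $X$ be a Fano fourfold with $h^{3,1}(X)\neq0$. Let $B$ be small quantum multiplication by $c_1(TX)$ on $\rH_\Hdg(X)$, with all Novikov variables set to $1$. If no eigenvalue of $B$ has algebraic multiplicity three or more, then $X$ is irrational.
\end{Mtheorem}

In \cite{ACGGKM}, $X$ is a Hodge-general hyperplane section of a fivefold $Y$ in a flag variety, $h^{3,1}(X)=1$, and the matrix acts on the classes restricted from $Y$. These classes are exactly $\rH_\Hdg(X)$. Theorem \ref{main:1} therefore contains their irrationality criterion in full (Corollary \ref{cor:source}). That criterion is statement (a) of their abstract and the second theorem of their introduction, and it is the result we regard as their main theorem.

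We also recover their numerical criterion (Theorem \ref{thm:numerical}). We do not reprove their other results: the tree formula used to compute the matrix, the theorem on K3 centers (see Remark \ref{rmk:K3}), and the three examples treated with exponents of the quantum connection.

\subsection*{A balancing law}

We call \emph{blocks} the pieces into which the cohomology is cut by the primitive idempotents of the generic quantum product on Hodge classes. Each block has a \emph{type} $\alpha$, a triple of dimensions. Let $n_\alpha(F,N)$ count the blocks of type $\alpha$ when the Gromov--Witten theory of $F$ is twisted by a bundle $N$.

\begin{Mtheorem}[=Theorem \ref{thm:balance}]\label{main:2}
Let $\C^*$ act on a smooth projective variety $W$. For a fixed component $F$, let $N_F$ be its normal bundle and $w_F$ the sum of the weights on a fiber of $N_F$. Then, for every type $\alpha$,
\[
\sum_F w_F\,n_\alpha(F,N_F)=0 .
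\]
\end{Mtheorem}

The proof has two steps. By localization, the blocks of the equivariant quantum cohomology of $W$ are those of its fixed components. Then the trace of the Euler field on all blocks of type $\alpha$ has no linear term in the equivariant parameter, and in the classical limit this is the displayed relation. Two applications of Theorem \ref{main:2} give a blow-up formula for the integers $n_\alpha$. This is much weaker than Iritani's theorem, but it is all that is needed, and integers can simply be added along a weak factorization.

Besides the formal properties of genus-zero invariants and classical facts on surfaces, we quote three results: virtual localization \cite{GP}, weak factorization \cite{AKMW}, and the basic property of shift operators \cite{Iri17}. The last is a general fact on torus actions, proved by one localization computation on a $W$-bundle over $\PP^1$. All three are also inputs to the existing proof.

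\subsection*{Earlier ideas used here}

The overall strategy, and the observation that a surface contributes at least three Hodge classes, are from \cite{KKPY}. The integers $\rho,\nu$ are used as in \cite{Gue}. The Noether bound and the monodromy argument in Theorem \ref{thm:numerical} are from \cite{BFGMP}.

The closest work to our treatment of blow-ups is \cite{Iri23}, which studies shift operators on the same variety $\Bl_{Z\times0}(V\times\PP^1)$; see also \cite{GYY}. These operators come from the work of Seidel \cite{Sei} and of Braverman, Maulik, Okounkov and Pandharipande; see \cite{BMO,Iri17}. The summation over tails in Section \ref{sec:loc} is Givental's technique \cite{Giv96}, used for non-isolated fixed points in \cite{Bro,FL}. Lemma \ref{lem:desc} is a form of the Dijkgraaf--Witten relation \cite{DW}.

To our knowledge, what is new is the trace argument for Theorem \ref{main:2}, and the deduction of a blow-up formula from it.

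\section{Twisted quantum cohomology}

Varieties are smooth, connected and projective over $\C$. We write $\rH(F)$ for the \emph{even} cohomology of $F$ with complex coefficients, and $\rH^{(2)}(F)=\bigoplus_p\rH^{p+2,p}(F)$. A ring in a subscript denotes extension of scalars. We put $\T=\C^*$ and $\rH^*_\T(\mathrm{pt})=\C[\lambda]$.

A correspondence given by a Hodge class preserves both $\rH_\Hdg$ and $\rH^{(2)}$. Virtual classes and Chern classes are algebraic, so this applies to every operator below that is built from them and from insertions in $\rH_\Hdg$.

\subsection{Twisted invariants: what we need}

A \emph{twist} on $F$ is a vector bundle $N=\bigoplus_{w\neq0}N_w$, where $\T$ acts trivially on $F$ and with weight $w$ on $N_w$. Let $\pi$ and $f$ be the universal curve and the universal map over $\Mbar_{0,n}(F,\beta)$. The twisted pairing and invariants take values in $\C(\lambda)$:
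\[
(a,b)=\int_F\frac{a\cup b}{e^\T(N)},\qquad
\langle a_1\psi^{k_1},\dots,a_n\psi^{k_n}\rangle_\beta
=\int_{[\Mbar_{0,n}(F,\beta)]^\vir}\frac{\prod_i\ev_i^*(a_i)\,\psi_i^{k_i}}{e^\T(R\pi_*f^*N)} .
\]
Fix an ample divisor class $\omega$. Omitting unstable terms, set
\[
\dbl{x_1,\dots,x_k}_\bt=\sum_{\beta,n}\frac{q^{\omega\cdot\beta}}{n!}\,
\langle x_1,\dots,x_k,\underbrace{\bt,\dots,\bt}_{n}\rangle_\beta .
\]
Twisted invariants satisfy the string, divisor and WDVV equations, and the topological recursion relation
\begin{equation}\label{eq:TRR}
\dbl{a\psi^{k+1},x,y}_\bt=\sum_i\dbl{a\psi^k,\phi_i}_\bt\,\dbl{\phi^i,x,y}_\bt ,
\end{equation}
where $(\phi_i)$ and $(\phi^i)$ are dual bases for the twisted pairing \cite{Giv96,Giv04,CG}.

Choose a homogeneous basis $(\gamma_i)$ of $\rH_\Hdg(F)$ and put $\tau=\sum t_i\gamma_i$. The formula $(a\star_\tau b,c)=\dbl{a,b,c}_\tau$ defines a commutative associative product with unit $1$ over $\C(\lambda)[[q,t]]$. It reduces to the cup product at $q=0$. For this product $\rH_\Hdg(F)$ spans a subalgebra, and $\rH^{(2)}(F)$ spans a module over that subalgebra.

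\subsection{Blocks}

\begin{definition}\label{def:block}
Let $\Bbbk$ be an algebraically closed field containing $\C(\lambda)[[q,t]]$. A \emph{block} of $(F,N)$ is a subspace $e\star\rH(F)_\Bbbk$, where $e$ is a primitive idempotent of $\rH_\Hdg(F)_\Bbbk$. Its \emph{type} is $\alpha=(\rho,\nu,d)$, where
\[
\rho=\dim e\star\rH_\Hdg(F)_\Bbbk,\qquad
\nu=\dim e\star\rH^{(2)}(F)_\Bbbk,\qquad
d=\dim e\star\rH(F)_\Bbbk .
\]
We write $n_\alpha(F,N)$ for the number of blocks of type $\alpha$, and $n_\alpha(F)=n_\alpha(F,0)$.
\end{definition}

\begin{lemma}\label{lem:choices}
\begin{enumerate}
\item[(a)] The numbers $n_\alpha(F,N)$ do not change when the structure constants are transported along an injective homomorphism of integral $\C$-algebras.
\item[(b)] They do not depend on $\omega$.
\item[(c)] If $N$ is a trivial line bundle, then $n_\alpha(F,N)=n_\alpha(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
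(a) A finite-dimensional local algebra over an algebraically closed field stays local under field extension. So the numbers can be computed over an algebraic closure of the smaller fraction field.

(b) Let $t'$ denote the variables not dual to divisors. By the divisor equation, the structure constants come from series $\sum_\beta c_\beta(t')Q^\beta$, indexed by effective numerical classes and independent of $\omega$, by the substitution $Q^\beta\mapsto q^{\omega\cdot\beta}\exp\int_\beta\tau$. This substitution is injective, because only finitely many $\beta$ have a given degree and their exponentials are linearly independent. Now apply (a).

(c) The pairing and all the invariants are divided by the same scalar $w\lambda$, so the product is unchanged.
\end{proof}

\subsection{Removing descendants}

\begin{lemma}\label{lem:desc}
Let $\Lambda$ be a power series ring over $\C(\lambda)$ in $q$ and finitely many other variables, with maximal ideal $\fm$. Let $\bt$ be a power series in $\psi$ with coefficients in $\rH_\Hdg(F)\otimes\fm$. There are $u\in\rH_\Hdg(F)\otimes\fm$ and $\Lambda$-linear maps $\sr,\sfs\colon\rH(F)_\Lambda[[\psi]]\to\rH(F)_\Lambda$ such that
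\[
\dbl{x_1,x_2,x_3}_\bt=\big(\sr x_1\star_u\sr x_2,\ \sfs x_3\big).
\]
Modulo $\fm$, both maps are evaluation at $\psi=0$. The map $\sr$ preserves $\rH_\Hdg$ and $\rH^{(2)}$. If $\bt$ is independent of $\psi$ modulo $q$, then $u\equiv\bt$ modulo $q$.
\end{lemma}

\begin{proof}
First treat the coefficients of $\bt=\sum\bt_k\psi^k$ as formal variables in $\rH(F)$. For $a\in\rH(F)$ define
\[
u=\sum_i\dbl{1,\phi_i}_\bt\,\phi^i,\qquad
\sr a=a,\qquad
\sr(a\psi^{k+1})=\sum_i\dbl{a\psi^k,\phi_i}_\bt\,\phi^i,\qquad
\sfs x=\partial_xu .
\]
By \eqref{eq:TRR}, any entry $x$ of a three-point function may be replaced by $\sr x$. Equivalently, the vector fields $\partial_x-\partial_{\sr x}$ kill all two-point functions. They therefore kill $u$, and also
\[
\dbl{a,b}_\bt-\dbl{a,b}_u\qquad(a,b\in\rH(F)).
\]
This difference vanishes when $\bt_1=\bt_2=\dots=0$, since then $u=\bt_0$ by the string equation. The vector fields express its derivatives in $\bt_1,\bt_2,\dots$ through its derivatives in $\bt_0$. By induction on the order in $\bt_1,\bt_2,\dots$, it vanishes identically.

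Differentiating along $x_3$ gives $\dbl{a,b,x_3}_\bt=(a\star_ub,\sfs x_3)$. Take $a=\sr x_1$ and $b=\sr x_2$, and substitute the given $\bt$. The substitution makes sense because $\psi$ is nilpotent on each moduli space. The remaining assertions can be read from the definitions.
\end{proof}

\section{Equivariant quantum cohomology via localization}\label{sec:loc}

Let $\T$ act on a variety $W$, with fixed components $F$ and normal bundles $N_F$. Fix an ample class $\omega$ on $W$ and use its restriction on each $F$. The $\C[\lambda]$-module $\rH_\T(W)$ is free, and restriction identifies
\[
\cH:=\rH_\T(W)\otimes_{\C[\lambda]}\C(\lambda)=\bigoplus_F\rH(F)_{\C(\lambda)} .
\]
The Poincar\'e pairing becomes the sum of the twisted pairings. Let $\cH_\Hdg$ and $\cH^{(2)}$ be the sums of the corresponding subspaces on the right.

Push homogeneous bases of the spaces $\rH_\Hdg(F)$ forward to $W$. This gives classes $\Gamma_i\in\rH_\T^{2d_i}(W)$. They form a basis of $\cH_\Hdg$, because $e^\T(N_F)$ is a unit of $\rH_\Hdg(F)_{\C(\lambda)}$. Put
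\[
\tau=\sum t_i\Gamma_i,\qquad R=\C[\lambda][[q,t]]\ \subset\ \Lambda=\C(\lambda)[[q,t]],\qquad \fm=(q,t)\subset\Lambda .
\]
Let $*$ be the equivariant quantum product of $W$ at $\tau$. In a basis of $\rH_\T(W)$, its structure constants lie in $R$. We now split it over the larger ring $\Lambda$.

\begin{proposition}\label{prop:split}
There are classes $u_F\in\rH_\Hdg(F)\otimes\fm$, with $u_F\equiv\tau|_F$ modulo $q$, and an isomorphism of $\Lambda$-algebras
\[
\varphi\colon(\cH_\Lambda,*)\longrightarrow\prod_F\big(\rH(F)_\Lambda,\star_{u_F}\big),
\]
where the factor $F$ is twisted by $N_F$. The map $\varphi$ is the identity modulo $\fm$, and it preserves $\cH_\Hdg$ and $\cH^{(2)}$.
\end{proposition}

\begin{proof}
We compute $(a*b,c)$ by virtual localization \cite{GP}.

\emph{The fixed loci.} Consider a $\T$-fixed stable map of genus zero. Its domain has a unique component on which the three markings carrying $a,b,c$ project to distinct points. This component has at least three special points, so the torus acts trivially on it, and it maps into some $F$. Call \emph{core} the largest connected subcurve that contains it and maps into $F$.

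The rest of the domain is a disjoint union of \emph{tails}. Each tail meets the core at one node, where the torus acts nontrivially on the branch of the tail. Each carries at most one of the three markings.

Accordingly, let $\mathcal T_{n,\beta}\subset\Mbar_{0,n+1}(W,\beta)^\T$ be the open and closed substack on which the marking $x_0$ maps to $F$ and its cotangent line has nonzero weight. It is empty for $\beta=0$. Every fixed map is obtained by gluing such tails to a stable map to $F$, uniquely up to the order of the tails.

\emph{The contributions.} The virtual class of a fixed locus is the product of those of the core and the tails, pulled back along the diagonals of $F$. By the normalization sequence, its virtual normal bundle is the sum of $R\pi_*f^*N_F$ for the core and, for each tail, of
\begin{itemize}
\item the virtual normal bundle $N^\vir$ of $\mathcal T_{n,\beta}$;
\item minus the fiber of $N_F$ at the node;
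\item the line that smooths the node, whose Euler class is $-\psi_0-\psi$.
\end{itemize}
Here $\psi_0$ and $\psi$ are the cotangent classes of the tail and of the core, and $\psi_0$ is invertible. So a tail acts on the core as an insertion. Set
\[
\bt_F=\tau|_F+\sum_{n,\beta}\frac{q^{\omega\cdot\beta}}{n!}\,e^\T(N_F)\,
\ev_{0*}\left(\frac{\prod_{i=1}^n\ev_i^*\tau\cap[\mathcal T_{n,\beta}]^\vir}{e^\T(N^\vir)\,(-\psi_0-\psi)}\right),
\]
with $\ev_0\colon\mathcal T_{n,\beta}\to F$, expanded in powers of $\psi$. For $a\in\cH$, let $a_F$ be the derivative of this expression with respect to $\tau$ in the direction $a$. It accounts for a marking carrying $a$, either on the core or on a tail. Summing over all fixed loci gives
\begin{equation}\label{eq:core}
(a*b,c)=\sum_F\dbl{a_F,b_F,c_F}_{\bt_F},
\end{equation}
with the invariants of $(F,N_F)$ on the right.

Modulo $q$ we have $\bt_F\equiv\tau|_F$ and $a_F\equiv a|_F$. All markings of a tail map to $W^\T$, so the tail terms are algebraic correspondences between products of fixed components. Hence $\bt_F$ has coefficients in $\rH_\Hdg(F)\otimes\fm$, and $a\mapsto a_F$ preserves $\rH_\Hdg$ and $\rH^{(2)}$.

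\emph{The algebra.} Apply Lemma \ref{lem:desc} to each term of \eqref{eq:core}, and write $\star$ for the product of the $\star_{u_F}$. Composing the maps of the lemma with $a\mapsto(a_F)_F$, we obtain endomorphisms $\sr,\sfs$ of $\cH_\Lambda$, equal to the identity modulo $\fm$, with
\[
(a*b,c)=(\sr a\star\sr b,\ \sfs c).
\]
The left side does not change if the pair $a,b$ is replaced by $a*b,1$. Since $\sfs$ is invertible, it follows that
\[
\sr(a*b)\star\sr1=\sr a\star\sr b .
\]
Thus $\varphi(a)=\sr a\star(\sr1)^{-1}$ is an isomorphism of algebras. It preserves $\cH_\Hdg$ and $\cH^{(2)}$, because $\sr$ does and $\sr1$ is a unit of $(\cH_\Hdg)_\Lambda$.
\end{proof}

In particular $\cH_\Hdg$ spans a subalgebra for $*$, and $\cH^{(2)}$ a module over it. So Definition \ref{def:block} applies to $(\cH,*)$ and defines the \emph{blocks of $W$}.

\begin{corollary}\label{cor:split}
Every block of $W$ lies in one factor of Proposition \ref{prop:split}. The factor $F$ contains exactly $n_\alpha(F,N_F)$ blocks of type $\alpha$.
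\end{corollary}

\begin{proof}
The units of the factors lie in $(\cH_\Hdg)_\Lambda$, which gives the first claim. Since $u_F\equiv\tau|_F$ modulo $q$, the coordinates of all the $u_F$, together with $q$, form a system of formal coordinates of $\Lambda$. Substituting $u_F$ for the parameter of $(F,N_F)$ is therefore injective, and Lemma \ref{lem:choices}(a) applies.
\end{proof}

\section{Shift operators and the balancing law}

We keep the notation of Section \ref{sec:loc}. Put $w_F=\sum_ww\rk(N_F)_w$, and let
\[
\kappa=\Big(c_1^\T(TW)+\sum_i(1-d_i)\,t_i\Gamma_i\Big)*(-)
\]
be multiplication by the Euler field. Operators are written as matrices in a fixed homogeneous $\C[\lambda]$-basis of $\rH_\T(W)$. Thus $\kappa$ has entries in $R$.

\subsection{Shift operators: a quick recall}

We use the full Novikov variables $Q^\beta$ for a moment, and a new variable $z$. The fundamental solution is the invertible matrix $M$ over $\C(\lambda,z)[[Q,t]]$ defined by
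\[
(Ma,b)=(a,b)+\sum_{(\beta,n)\neq(0,0)}\frac{Q^\beta}{n!}
\Big\langle a,\tau,\dots,\tau,\frac{b}{z-\psi}\Big\rangle^{W}_\beta .
\]
It satisfies $z\partial_{t_i}M=M\circ(\Gamma_i*)$ \cite[\S2.4]{Iri17}. For $k=\pm1$ set
\[
\Delta_{F,k}=\prod_w\prod_x\frac{\prod_{l\le0}(x+w\lambda+lz)}{\prod_{l\le-kw}(x+w\lambda+lz)},
\]
where $x$ runs over the Chern roots of $(N_F)_w$. All we shall use is that $\Delta_{F,1}$ is homogeneous of degree $w_F$ when $x,\lambda,z$ have degree one.

\begin{theorem}[{\cite[Remarks 3.10--3.11, Theorem 3.14, Corollary 3.16]{Iri17}}]\label{thm:shift}
There are curve classes $\beta_{F,k}$ with the following property. Let $\mathcal S_k$ act on $\rH(F)_{\C(\lambda,z)}$ by the substitution $\lambda\mapsto\lambda-kz$, followed by multiplication by $Q^{\beta_{F,k}}\Delta_{F,k}$. Then $\mathbb S_k=M^{-1}\circ\mathcal S_k\circ M$ preserves $\rH_\T(W)[z][[Q,t]]$, and $\mathbb S_1\mathbb S_{-1}$ is a monomial in $Q$.
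\end{theorem}

\begin{lemma}\label{lem:seidel}
There are matrices $S,S',\delta$ over $R$ such that $S$ is invertible over $R[q^{-1}]$, $S$ commutes with every $\Gamma_i*$, and
\begin{equation}\label{eq:seidel}
S\,\partial_\lambda\kappa=\lambda\,\partial_\lambda S+[\delta,S]-[\kappa,S'] .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta$ be the diagonal matrix of half the cohomological degrees of the basis. Then $\Deg=z\partial_z+\lambda\partial_\lambda+\delta$ is the degree operator. Let $\Eu$ be the derivation with $\Eu\,Q^\beta=(c_1(TW)\cdot\beta)Q^\beta$ and $\Eu\,t_i=(1-d_i)t_i$. Write $c_1$ for cup product with $c_1^\T(TW)$.

By the dimension axiom, $M$ commutes with $\Deg+\Eu$. The differential equation of $M$ and the divisor equation give $M\circ(\Eu+\kappa/z)=(\Eu+c_1/z)\circ M$. Subtracting,
\[
M\circ(\Deg-\kappa/z)=(\Deg-c_1/z)\circ M .
\]
On the summand $F$ we have $[\Deg,\mathcal S_1]=w_F\mathcal S_1$ by homogeneity. We also have $[c_1/z,\mathcal S_1]=w_F\mathcal S_1$, because $c_1^\T(TW)|_F=c_1(TW|_F)+w_F\lambda$. Hence $\mathbb S_1$ commutes with $\Deg-\kappa/z$. It commutes with $z\partial_{t_i}+\Gamma_i*$ as well, since $\mathcal S_1$ does not depend on $t$.

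Now substitute $Q^\beta=q^{\omega\cdot\beta}$. By Theorem \ref{thm:shift}, $\mathbb S_1$ acts on coordinates as $\lambda\mapsto\lambda-z$, followed by a matrix $\mathbf S=S+zS'+\cdots$ with coefficients over $R$. The first commutation relation reads
\[
(z\partial_z+\lambda\partial_\lambda)\mathbf S+[\delta,\mathbf S]
=\frac{\kappa(\lambda)\,\mathbf S-\mathbf S\,\kappa(\lambda-z)}{z},
\]
and its constant term in $z$ is \eqref{eq:seidel}. The second gives $[S,\Gamma_i*]=0$ at $z=0$. Setting $z=0$ in $\mathbb S_1\mathbb S_{-1}$ shows that $S$ is invertible over $R[q^{-1}]$.
\end{proof}

\subsection{The trace argument}

\begin{theorem}\label{thm:balance}
For every type $\alpha$, we have $\sum_Fw_F\,n_\alpha(F,N_F)=0$.
\end{theorem}

\begin{proof}
Write $\alpha=(\rho,\nu,d)$ with $d>0$, and put $K=\Frac R$. The rings $R$, $R[q^{-1}]$ and $\Lambda$ are regular domains, hence integrally closed.

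\emph{Descent.} The product $*$ and the subspaces $\cH_\Hdg$, $\cH^{(2)}$ are defined over $K$. So the Galois group of $K$ permutes the blocks of $W$ and preserves their types. Let $\Pi$ be multiplication by the sum of the primitive idempotents of type $\alpha$. It is a projector with entries in $K$. The matrices $\Pi$, $\kappa$, $S$ commute, since the first two are combinations of the $\Gamma_i*$. Set
\[
f=\tr(\Pi\kappa),\qquad g=\det(1-\Pi+\Pi S).
\]
The element $f\in K$ is a sum of eigenvalues of $\kappa$. It is therefore integral over $R$, and lies in $R$. In the same way $g^{\pm1}$ is a product of eigenvalues of $S^{\pm1}$, so $g$ is a unit of $R[q^{-1}]$.

\emph{The trace.} Differentiating $\Pi^2=\Pi$ shows that $\partial_\lambda\Pi$ maps the image of $\Pi$ to its kernel, and the kernel to the image. So $\tr(U\partial_\lambda\Pi)=0$ for every $U$ commuting with $\Pi$. It follows that
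\[
\partial_\lambda f=\tr(\Pi\,\partial_\lambda\kappa),\qquad
g^{-1}\partial_\lambda g=\tr(\Pi S^{-1}\partial_\lambda S).
\]
Multiply \eqref{eq:seidel} on the left by $\Pi S^{-1}$ and take the trace. Both commutators drop out, because $\Pi S^{-1}$ commutes with $S$ and $\kappa$. We obtain
\[
\partial_\lambda f=\lambda\,g^{-1}\partial_\lambda g\ \in\ \lambda R[q^{-1}] .
\]
Thus the coefficient of $\lambda$ in $f$ is zero.

\emph{The classical limit.} On the factor $F$ of Proposition \ref{prop:split}, the operator $\kappa$ reduces modulo $\fm$ to $w_F\lambda$ plus a nilpotent operator. So its characteristic polynomial reduces to a power of $x-w_F\lambda$. The characteristic polynomial of $\kappa$ on the image of $\Pi$ in this factor is a monic divisor of it over $\Frac\Lambda$, hence over $\Lambda$. By Corollary \ref{cor:split}, this divisor has degree $d\,n_\alpha(F,N_F)$. Therefore
\[
f|_{q=t=0}=\lambda\,d\sum_Fw_F\,n_\alpha(F,N_F),
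\]
and the sum must vanish.
\end{proof}

\begin{example}
For $W=\PP^1$ and $t=0$, the eigenvalues of $\kappa$ are $\pm\sqrt{\lambda^2+4q}$. Over $\C(\lambda)[[q]]$ they separate as $\pm(\lambda+2q/\lambda+\cdots)$, one for each fixed point. Over $\C[\lambda][[q]]$ they are conjugate, so the two fixed points must carry blocks of the same type.
\end{example}

\section{Blocks and rationality}

\subsection{Blow-ups}

\begin{proposition}\label{prop:blowup}
Let $Z\subset V$ be a smooth connected subvariety of codimension $m\ge1$. There is a twist $N$ on $Z$ such that, for every type $\alpha$,
\[
n_\alpha(\Bl_ZV)=n_\alpha(V)+(m-1)\,n_\alpha(Z,N).
\]
\end{proposition}

\begin{proof}
Write $\widetilde V=\Bl_ZV$, with exceptional divisor $E$. Let $\T$ act on $\PP^1$ with weight $1$ at $0$, and take $W=\Bl_{Z\times0}(V\times\PP^1)$. It has three fixed components:
\begin{itemize}
\item $V\times\infty$, whose normal bundle is trivial of weight $-1$;
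\item the strict transform $\widetilde V$ of $V\times0$, with normal bundle $\cO(-E)$ of weight $1$;
\item the section $Z=\PP(\cO)$ of the exceptional divisor $\PP(N_{Z/V}\oplus\cO)$, whose normal bundle $N$ is the sum of $N_{Z/V}$ of weight $-1$ and $\cO$ of weight $1$.
\end{itemize}
Theorem \ref{thm:balance} and Lemma \ref{lem:choices}(c) give
\[
n_\alpha\big(\widetilde V,\cO(-E)\big)=n_\alpha(V)+(m-1)\,n_\alpha(Z,N).
\]
Now apply this same identity to the pair $E\subset\widetilde V$, for which $m=1$. It gives $n_\alpha(\widetilde V,\cO(-E))=n_\alpha(\widetilde V)$. The two applications may use different polarizations of $\widetilde V$, which is harmless by Lemma \ref{lem:choices}(b).
\end{proof}

\subsection{Centers of dimension at most two}

\begin{proposition}\label{prop:surface}
Let $\dim Z\le2$ and let $N$ be any twist on $Z$. If $(Z,N)$ has a block of type $(\rho,\nu,d)$ with $\nu>0$, then $Z$ is a surface with $p_g(Z)=\nu$, and
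\begin{equation}\label{eq:bounds}
\rho\ge3,\qquad d-\rho\le9+12\nu .
\end{equation}
\end{proposition}

\begin{proof}
Since $\rH^{(2)}(Z)\neq0$, the variety $Z$ is a surface with $p_g>0$, and $\rH^{(2)}(Z)=\rH^{2,0}(Z)$. Let $p\colon Z\to\Sigma$ be the map to its minimal model. Then $K_\Sigma$ is nef. As $\Sigma$ is not uniruled, it contains at most countably many rational curves. We claim that
\begin{equation}\label{eq:classical}
p^*a\star b=p^*a\cup b\qquad\text{for }a\in\rH(\Sigma),\ b\in\rH(Z).
\end{equation}
The degree-zero invariants give the cup product. So we must show that the primary invariants $\langle p^*a,b,c,\dots\rangle_\beta$ vanish for $\beta\neq0$.

If $p_*\beta=0$, then $p\circ\ev_1=p\circ\ev_2$. The invariant then equals $\langle1,p^*a\cup b,c,\dots\rangle_\beta$, which is zero by the string equation.

If $p_*\beta\neq0$, we move the blown-up points. The surfaces obtained from $\Sigma$ by $k$ successive point blow-ups form a smooth projective family over a connected base, constructed by repeatedly blowing up relative diagonals \cite{Kle}. The group $K^0(Z)$ is generated by $p^*K^0(\Sigma)$ and the line bundles of the total transforms of the exceptional curves. So the classes $[N_w]$ extend over the family. The twisted invariants depend only on these classes, and are therefore constant in the family.

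We may thus assume that $p$ blows up distinct points lying on no rational curve. A genus-zero stable map of class $\beta$, if there is one, then misses the exceptional curves. Hence $K_Z\cdot\beta=K_\Sigma\cdot p_*\beta\ge0$, and $\Mbar_{0,0}(Z,\beta)$ has virtual dimension $-1-K_Z\cdot\beta<0$. Its virtual class vanishes, and so do its pull-backs $[\Mbar_{0,n}(Z,\beta)]^\vir$. This proves \eqref{eq:classical}.

Let $e$ be the idempotent of the block. By \eqref{eq:classical}, the map $a\mapsto e\star p^*a$ is a ring homomorphism from $(\rH(\Sigma)_\Bbbk,\cup)$ to the block. As $\nu>0$, the block contains a nonzero class $p^*\sigma$ with $\sigma\in\rH^{2,0}(\Sigma)_\Bbbk$. The block is an ideal, so by \eqref{eq:classical} and Poincar\'e duality it contains the point class. Thus the kernel of the homomorphism does not contain the point class. Every nonzero ideal of $\rH(\Sigma)_\Bbbk$ does, so the homomorphism is injective.

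It follows that $\nu=p_g$. The images of $1$, an ample class and the point class show that $\rho\ge3$. Finally, $d-\rho$ is at most the codimension of $\rH_\Hdg(Z)$ in $\rH(Z)$, which equals $b_2(\Sigma)-\rk\mathrm{NS}(\Sigma)\le b_2(\Sigma)-1$. Noether's formula gives
\[
b_2(\Sigma)=10+12p_g-8h^{1,0}(\Sigma)-K_\Sigma^2\le10+12\nu .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rational}
Every block with $\nu>0$ of a rational fourfold satisfies \eqref{eq:bounds}.
\end{corollary}

\begin{proof}
Let $\alpha$ be a type with $\nu>0$ that violates \eqref{eq:bounds}. By Propositions \ref{prop:blowup} and \ref{prop:surface}, $n_\alpha$ does not change when a fourfold is blown up along a smooth center. Birational smooth projective varieties are joined by a chain of such blow-ups and blow-downs, through smooth projective varieties \cite{AKMW}. So $n_\alpha$ is a birational invariant of fourfolds. It vanishes on $\PP^4$, where $\rH^{(2)}=0$.
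\end{proof}

\subsection{The spectral criterion}

\begin{theorem}\label{thm:spectral}
Let $X$ be a Fano fourfold with $h^{3,1}(X)\neq0$. Let $B$ be small quantum multiplication by $c_1(TX)$ on $\rH_\Hdg(X)$, with all Novikov variables set to $1$. If no eigenvalue of $B$ has algebraic multiplicity three or more, then $X$ is irrational.
\end{theorem}

\begin{proof}
Take $\omega=c_1(TX)$. Let $\chi$ be the characteristic polynomial of $c_1(TX)\star_\tau$ on $\rH_\Hdg(X)$. It is monic, with coefficients in $\C[[q,t]]$.

At $t=0$, the component of this operator from degree $2i$ to degree $2j$ is $q^{i+1-j}$ times that of $B$. So the operator is conjugate to $qB$, and $\chi|_{t=0}$ has no triple root. Having a triple root is a Zariski closed condition on the coefficients of a monic polynomial. Hence $\chi$ has no triple root either.

For a primitive idempotent $e$, the algebra $e\star\rH_\Hdg(X)_\Bbbk$ is local, so $c_1(TX)\star_\tau$ has a single eigenvalue on it. Every block of $X$ therefore has $\rho\le2$. Some block has $\nu>0$, because $h^{3,1}(X)\neq0$. By Corollary \ref{cor:rational}, $X$ is irrational.
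\end{proof}

Now let $j\colon X\hookrightarrow Y$ be a smooth Fano hyperplane section of a fivefold. Following \cite{ACGGKM}, call $X$ \emph{Hodge general} if its rational Hodge classes of degree four are exactly $j^*\rH^4(Y,\Q)$. In that case
\begin{equation}\label{eq:hdg}
\rH_\Hdg(X)=j^*\rH(Y).
\end{equation}
Indeed, in degrees $0$ and $2$ both sides are the whole cohomology, by the Lefschetz hyperplane theorem and $h^{2,0}(X)=0$. Hard Lefschetz gives the same in degrees $6$ and $8$.

\begin{corollary}[the criterion of \cite{ACGGKM}]\label{cor:source}
Let $Y$ be a smooth fivefold in a projectively embedded flag variety $G/P$, such that $\rH^k(G/P,\Q)\to\rH^k(Y,\Q)$ is an isomorphism for $k<4$. Let $X$ be a Hodge-general Fano hyperplane section of $Y$ with $h^{3,1}(X)=1$. Consider small quantum multiplication by $c_1(TX)$ on $j^*\rH^*(Y,\Q)$, with all Novikov variables set to $1$. If none of its eigenvalues has algebraic multiplicity three or more, then $X$ is irrational.

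If the restriction is also an isomorphism for $k=4$, the condition can be tested on the classes restricted from $G/P$.
\end{corollary}

\begin{proof}
We have $b_1(Y)=b_3(Y)=0$, so $X$ has no odd cohomology. By \eqref{eq:hdg}, the operator is $B$, and Theorem \ref{thm:spectral} applies. Under the last hypothesis, $G/P$ and $Y$ have the same image in $\rH^*(X,\Q)$ in degrees at most four, and hence in all degrees by hard Lefschetz.
\end{proof}

The assumption on $Y$ is hypothesis (H1) of \cite{ACGGKM}. The other standing hypotheses made there are not needed.

\subsection{The numerical criterion}

\begin{theorem}[{\cite[Theorem 4.1]{BFGMP}, as used in \cite{ACGGKM}}]\label{thm:numerical}
Let $X$ be a Hodge-general Fano hyperplane section of a fivefold $Y$, with $h^{3,1}(X)\neq0$. If $b_4(X)-b_4(Y)\ge10+12h^{3,1}(X)$, then $X$ is irrational. For $h^{3,1}(X)=1$, the inequality reads $b_4(Y)\le h^{2,2}(X)-20$.
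\end{theorem}

\begin{proof}
By \eqref{eq:hdg}, $\rH(X)$ is the direct sum of $\rH_\Hdg(X)$ and the vanishing cohomology. The latter has dimension $b_4(X)-b_4(Y)$ and contains $\rH^{(2)}(X)=\rH^{3,1}(X)$. It is spanned by vanishing cycles. These are conjugate up to sign under monodromy, and the reflection in each of them is a monodromy transformation \cite[Chapters 2--3]{Voi}.

Monodromy fixes $\rH_\Hdg(X)$ and preserves Gromov--Witten invariants. So it commutes with $e\star$ for every idempotent $e\in\rH_\Hdg(X)_\Bbbk$. Hence $e\star$ preserves the line of each vanishing cycle, and acts on all these lines by the same scalar. The vanishing cohomology therefore lies in a single block. That block has $\nu=h^{3,1}(X)$ and $d-\rho\ge10+12\nu$, so Corollary \ref{cor:rational} applies.
\end{proof}

\begin{remark}\label{rmk:K3}
Let $X$ be a rational Fano fourfold with $h^{3,1}(X)=1$. It has a block with $\nu=1$. By Propositions \ref{prop:blowup} and \ref{prop:surface}, every weak factorization of $X\dashrightarrow\PP^4$ then has a surface center with $p_g=1$. Under a hypothesis on Jordan blocks, \cite{ACGGKM} states that some center is birational to a K3 surface. We do not obtain this, because the type of a block does not record the canonical class of the surface.
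\end{remark}

\section{Examples}

\begin{example}[Cubic and Gushel--Mukai fourfolds]
For a very general cubic fourfold and a very general ordinary Gushel--Mukai fourfold, the characteristic polynomials of $B$ are
\[
x^2(x^3-729)\qquad\text{and}\qquad x^2(x^4-176x^2-256),
\]
respectively \cite[\S6]{ACGGKM}. Neither has a triple root, so Theorem \ref{thm:spectral} recovers the irrationality theorems of \cite{KKPY} and \cite{BMP}. Theorem \ref{thm:numerical} also applies, since $b_4(X)-b_4(Y)=22$ in both cases.
\end{example}

\begin{thebibliography}{ACGGKM}

\bibitem[AKMW]{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki, J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem[ACGGKM]{ACGGKM} B.~Alexeev, L.~F.~Cavenaghi, G.~Galindo, B.~Georgiev, L.~Katzarkov, P.~A.~M.~Martins, \emph{On the atomic decomposition of complete intersection in flag varieties}, arXiv:2609.21914.

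\bibitem[BFGMP]{BFGMP} V.~Benedetti, A.~Fay, J.~Gu\'er\'e, L.~Manivel, N.~Perrin, \emph{An atomic criterion for irrationality without quantum computations}, arXiv:2607.26718.

\bibitem[BMP]{BMP} V.~Benedetti, L.~Manivel, N.~Perrin, \emph{Quantum cohomology and irrationality of Gushel--Mukai fourfolds}, arXiv:2603.17487.

\bibitem[BMO]{BMO} A.~Braverman, D.~Maulik, A.~Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011), 421--458.

\bibitem[Bro]{Bro} J.~Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014); arXiv:0901.1290.

\bibitem[CKK]{CKK} L.~F.~Cavenaghi, L.~Katzarkov, M.~Kontsevich, \emph{$9\frac12$ lectures in atom theory}, arXiv:2612.15096.

\bibitem[CG]{CG} T.~Coates, A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem[DW]{DW} R.~Dijkgraaf, E.~Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B 342 (1990), 486--522.

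\bibitem[FL]{FL} H.~Fan, Y.-P.~Lee, \emph{On Gromov--Witten theory of projective bundles}, Michigan Math. J. 69 (2020).

\bibitem[Giv96]{Giv96} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), 613--663.

\bibitem[Giv04]{Giv04} A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Vieweg, 2004, 91--112.

\bibitem[GP]{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[GYY]{GYY} Z.~Gu, S.~Yu, T.~Y.~Yu, \emph{Quantum cohomology of variations of GIT quotients and flips}, arXiv:2508.15770.

\bibitem[Gu\'e]{Gue} J.~Gu\'er\'e, \emph{On the irrationality of cubic fourfolds}, arXiv:2603.04518.

\bibitem[Iri17]{Iri17} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017), 315--343; arXiv:1411.6840.

\bibitem[Iri23]{Iri23} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

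\bibitem[Iri26]{Iri26} H.~Iritani, \emph{Notes on the decomposition theorem for blowups}, arXiv:2604.10028.

\bibitem[KKPY]{KKPY} L.~Katzarkov, M.~Kontsevich, T.~Pantev, T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[Kle]{Kle} S.~Kleiman, \emph{Multiple-point formulas I: Iteration}, Acta Math. 147 (1981), 13--49.

\bibitem[Sei]{Sei} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997), 1046--1095.

\bibitem[Voi]{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
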